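\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
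\newtheorem{Remark}[proposition]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[The Cassels--Tate pairing via Lagrange resolvents]
{Computing the Cassels--Tate pairing via Lagrange resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the formulae of Fisher and Newton for the
Cassels--Tate pairing on the $p$-Selmer group of an elliptic curve,
where $p$ is an odd prime. The main step is to express the local
pairing as a Hilbert norm residue symbol. We do this by writing down
one cochain, a product of Lagrange resolvents, and taking its
coboundary. Neither the period-index obstruction nor the theory of
central simple algebras is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $p$ be a
prime. A $p$-descent bounds the rank of $E(K)$ by embedding
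$E(K)/pE(K)$ in the Selmer group $S^{(p)}(E/K)$. The image lies in the
kernel of the pairing on $S^{(p)}(E/K)$ induced by the Cassels--Tate
pairing \cite{CasselsIV}, so one can often improve the bound by
evaluating this pairing. For $p=2$ there is a formula due to Cassels
\cite{Cassels98}; proofs that it gives the Cassels--Tate pairing may
be found in \cite{Yoga} and \cite{ShSt}.

For $p$ odd, Fisher and Newton \cite{FN} proved two theorems. The first
\cite[Theorem~1.3]{FN} writes the Cassels--Tate pairing as a sum of
local pairings, evaluated on the values of certain rational functions.
The second and harder one \cite[Theorem~2.1]{FN} expresses the local
pairing in terms of Hilbert norm residue symbols, with a closed formula
when $p=3$. It extends a result of O'Neil \cite{ONeil}, who assumed
that all the $p$-torsion is rational. Our purpose is to give simpler
proofs of both theorems, and especially of the second.

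The proof of the second theorem in \cite{FN} has three stages. A
theorem of Zarhin \cite{Z} relates the local pairing to the
period-index obstruction. Results of \cite{CFOSS} represent the
obstruction by an explicit central simple algebra. That algebra is then
shown to be cyclic after a field extension. Visse \cite{Visse} later
made the resulting symbol explicit for all odd $p$, writing its second
entry as a sum of $p^{p-1}$ terms. His work takes the theorem of Fisher
and Newton as its starting point, and we know of no other proof.

In Section~\ref{sec:loc} we replace all three stages by a single
identity, equation~\eqref{key}. The local pairing and the Hilbert symbol
are each given by a $2$-cocycle, and we exhibit a cochain whose
coboundary is their ratio. The second entry of the symbol appears as a
circulant determinant. For $p=3$ this is $a^3+b^3+c^3-3abc$, which
accounts for the closed formula. The formula involves a choice of cube
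root, and we justify the rule for making this choice by looking at the
Galois orbits of lines in $E[3]$.

The idea of summing over a line in $E[p]$ comes from \cite{FN}, where
the sum is formed in the central simple algebra. Our cochain is modelled
on the partial products $u\,\sigma(u)\cdots\sigma^{n-1}(u)$ in the
classical proof that a norm gives a trivial symbol.

Section~\ref{sec:ctp} treats the first theorem, where the gain is more
modest. We follow \cite{FN} in using the Weil pairing definition, but
work directly with the fibre of a covering above each local point. This
removes the comparison of twisted coverings, and the appeal to
\cite[Theorem~2.3]{Schaefer}. We have nothing to add to the algorithm in
\cite[Section~3]{FN} for finding the rational functions.

Throughout, $p$ is an odd prime, fields have characteristic $0$, and
$G_K=\Gal(\Kbar/K)$. We put $\Br(K)=H^2(K,\Kbar^\times)$, and write $e$
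for the Weil pairing on $E[p]$. A fraction with denominator $2$ is read
in $\F_p$ whenever it multiplies a $p$-torsion element or is the
exponent of a $p$th root of unity.

\section{The Cassels--Tate pairing}
\label{sec:ctp}

Let $E$ be an elliptic curve over a field $K$. We use the notation of
\cite{FN}. Thus $\Lambda$ is the set of lines in the affine plane $E[p]$
that miss the origin, and $L$, $L^+$, $L'$ and $M$ are the algebras of
Galois equivariant $\Kbar$-valued functions on, respectively,
$E[p]\setminus\{0\}$, the set of lines through the origin, $\Lambda$,
and the set of pairs $(P,\lambda)$ with $P\in\lambda\in\Lambda$. For
$\alpha\in L$ we have
\[ \Tr_{M/L'}(\alpha)(\lambda)=\sum_{P\in\lambda}\alpha(P), \qquad
   N_{M/L'}(\alpha)(\lambda)=\prod_{P\in\lambda}\alpha(P). \]
We also put $\sigma_\nu(\alpha)(P)=\alpha(\nu P)$, where $\nu$ is a fixed
primitive root mod $p$. Note that the points of any line sum to zero,
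since $p$ is odd.

Let $\xi$ be a $1$-cocycle with values in $E[p]$. Hilbert's theorem 90
for $L$ provides a function $\gamma:E[p]\setminus\{0\}\to\Kbar^\times$
with
\begin{equation}
\label{gamma}
 \sigma(\gamma(P))=e(\xi_\sigma,\sigma P)\,\gamma(\sigma P)
 \qquad\text{for all } \sigma\in G_K \text{ and } P\neq 0.
\end{equation}
Then $\gamma^p\in L^\times$, and $\xi\mapsto\gamma^p$ defines a
homomorphism
\[ w_1:H^1(K,E[p])\to L^\times/(L^\times)^p. \]
As $\gamma$ may be multiplied by any element of $L^\times$, every
representative of $w_1(\xi)$ has the form $\gamma^p$ with $\gamma$
satisfying~\eqref{gamma}.

We recall two facts from the theory of $p$-descent, due to Djabri,
Schaefer and Smart \cite[Section~3]{DSS} and Schaefer and Stoll
\cite[Section~5]{SS}. The map $w_1$ is injective, and
$\alpha\in L^\times$ represents an element of its image if and only if
\begin{equation}
\label{image}
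 \sigma_\nu(\alpha)/\alpha^\nu \quad\text{and}\quad N_{M/L'}(\alpha)
 \quad\text{are $p$th powers}
\end{equation}
in $L$ and $L'$ respectively. We need injectivity only to define the
pairing $[~,~]_K$ below. The description of the image is used once, in
the proof of Theorem~\ref{thm:ctp}, and not at all in
Section~\ref{sec:loc}.

If $K$ is a local field, the local pairing on $H^1(K,E[p])$ is
\begin{equation}
\label{cup}
 (\xi,\eta)_K=\inv_K\big[(\sigma,\tau)\mapsto
 e(\xi_\sigma,\sigma\eta_\tau)\big]\in\tfrac1p\Z/\Z.
\end{equation}
It is symmetric. Transporting it by $w_1$ gives a pairing $[~,~]_K$ on
the image of $w_1$.

For the rest of this section $K$ is a number field, and a subscript $v$
refers to the completion $K_v$. Let $x,y\in\Sha(E/K)$ with $py=0$.
Represent $x$ by a principal homogeneous space $C$, and lift $y$ to
$\eta\in S^{(p)}(E/K)$. The Weil pairing definition of
$\langle x,y\rangle$ runs as follows; see
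\cite[Sections~5 and~6]{CasselsIV} or \cite[I, Proposition~6.9]{ADT}.
There is a principal homogeneous space $C_1/K$ and a $K$-morphism
$\pi:C_1\to C$ with $\pi(Q+X)=\pi(Q)+pX$ for $Q\in C_1$ and $X\in E$.
For each place $v$, take any $\xi_v\in H^1(K_v,E[p])$ such that the
twist of $C_1$ by $\xi_v$ has a $K_v$-point. Equivalently, $\xi_v$ is
represented by $\sigma\mapsto\sigma Q-Q$ for some $Q\in C_1(\Kbar_v)$
lying over a point of $C(K_v)$. Then
\begin{equation}
\label{weildef}
 \langle x,y\rangle=\sum_v(\xi_v,\res_v\eta)_v,
\end{equation}
where almost all terms vanish.

Since $C$ is everywhere locally soluble, the points
$T\in E[p]\setminus\{0\}$ are represented by a Galois equivariant family
of degree $0$ divisors $\aaa_T$ on $C$ \cite[Lemma~7.1]{CasselsIV}. We
fix any such family. An element of $L(C)=L\otimes_K K(C)$ is a Galois
equivariant family $f=(f_T)$ of rational functions on $C$. We call $f$
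\emph{normalised} if $\divv(f_T)=p\aaa_T$ for all $T$, and $f$
satisfies~\eqref{image} with the $p$th powers taken in $L(C)$ and
$L'(C)$.

\begin{theorem}[{\cite[Lemma~1.2 and Theorem~1.3]{FN}}]
\label{thm:ctp}
Normalised families exist. Let $f$ be any one of them, and for each $v$
let $P_v\in C(K_v)$ be any point outside the supports of the $\aaa_T$.
Then $f(P_v)$ represents an element of the image of $w_{1,v}$, and
\[ \langle x,y\rangle=\sum_v\,[f(P_v),w_1(\eta)]_v. \]
\end{theorem}

\begin{proof}
The divisor $\pi^*\aaa_T$ has degree $0$ and class $pT=0$. So by
Hilbert's theorem 90 there is $g\in L(C_1)$ with
$\divv(g_T)=\pi^*\aaa_T$. The definition of the Weil pairing
\cite[III.8]{Sil} gives
\begin{equation}
\label{translate}
 g_T(Q+S)=e(S,T)\,g_T(Q) \qquad\text{for } S\in E[p].
\end{equation}
Hence $g^p$, $\sigma_\nu(g)/g^\nu$ and $N_{M/L'}(g)$ are invariant under
translation by $E[p]$, and descend to $C$. Writing $g^p=\pi^*f_0$, we
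see that $f_0$ is normalised.

Any normalised $f$ is $cf_0$ with $c\in L^\times$. A $p$th root of a
constant function is constant, so $c$ satisfies~\eqref{image}, and
therefore represents $w_1(\theta)$ for some $\theta\in H^1(K,E[p])$.

Now choose $Q\in C_1(\Kbar_v)$ above $P_v$, and take $\xi_v$
in~\eqref{weildef} to be the class of $\sigma\mapsto\sigma Q-Q$. As in
the usual calculation of a descent map (compare \cite[X.1]{Sil} and
\cite{Schaefer}), equation~\eqref{translate} gives
\[ \sigma(g_T(Q))=g_{\sigma T}(\sigma Q)
   =e(\sigma Q-Q,\sigma T)\,g_{\sigma T}(Q) \]
for $\sigma\in G_{K_v}$. This is~\eqref{gamma} for $\gamma=g(Q)$. Thus
$f(P_v)=c\gamma^p$ represents $w_{1,v}(\xi_v+\res_v\theta)$, and
\[ \sum_v\,[f(P_v),w_1(\eta)]_v
   =\langle x,y\rangle+\sum_v(\res_v\theta,\res_v\eta)_v. \]
The last sum is the sum of the local invariants of a class in $\Br(K)$,
and so is zero.
\end{proof}

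\section{Computing the local pairing}
\label{sec:loc}

In this section $K$ is a non-archimedean local field, of any residue
characteristic, unless we say otherwise. The pairing $[~,~]_K$ is
determined by the quadratic form $\varphi_K(\alpha)=\half[\alpha,\alpha]_K$,
since
\[ [\alpha,\beta]_K=\varphi_K(\alpha\beta)-\varphi_K(\alpha)
   -\varphi_K(\beta). \]

Fix a primitive $p$th root of unity $\zeta\in\Kbar$, and let
$\Ind_\zeta:\mu_p\to\frac1p\Z/\Z$ send $\zeta^i$ to $i/p$. Each line in
$\Lambda$ has the form
\[ \lambda_T=\{S\in E[p]:e(S,T)=\zeta\} \]
for a unique $T\neq0$. If $S\in\lambda_T$ then $S,T$ is a basis of $E[p]$
and $\lambda_T=S+\F_pT$. For $\alpha'\in L'$, the value
$\alpha'(\lambda_T)$ lies in $K(T,\zeta)$. It is denoted
$\iota(\alpha')(T)$ in \cite{FN}.

\begin{definition}
\label{symbol}
Let $F$ be a field containing $\zeta$, and let $a,b\in F^\times$. For
$\sigma,\tau\in G_F$ define $\chi(\sigma)\in\{0,1,\ldots,p-1\}$ and
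$\kappa(\sigma,\tau)\in\{0,1\}$ by
\[ \sigma(\sqrt[p]{a})=\zeta^{\chi(\sigma)}\sqrt[p]{a}, \qquad
   \chi(\sigma)+\chi(\tau)=\chi(\sigma\tau)+p\,\kappa(\sigma,\tau). \]
We write $(a,b)\in\Br(F)$ for the class of the cocycle
$b^{-\kappa(\sigma,\tau)}$. If $F$ is a local field, the \emph{Hilbert
norm residue symbol} $\{a,b\}_F\in\mu_p$ is given by
$\Ind_\zeta\{a,b\}_F=\inv_F(a,b)$.
\end{definition}

Both signs for this symbol occur in the literature; see
Remark~\ref{rem:sign} for the comparison with \cite{FN}.

\begin{theorem}[{\cite[Theorem~2.1]{FN}}]
\label{thm:local}
Let $\alpha\in L^\times$ represent an element of the image of $w_1$.
\begin{enumerate}
\item There exists $\alpha'\in L'$ such that, for every
$T\in E[p]\setminus\{0\}$ and $F=K(T,\zeta)$,
\begin{equation}
\label{formula}
 [F:K]\,\varphi_K(\alpha)=
 \begin{cases}
  \Ind_\zeta\{\alpha(T),\alpha'(\lambda_T)\}_F
     &\text{if }\alpha'(\lambda_T)\neq0,\\
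  0 &\text{if }\alpha'(\lambda_T)=0.
 \end{cases}
\end{equation}
Explicitly, if $\alpha=\gamma^p$ with $\gamma$ as in~\eqref{gamma}, then
we may take
\begin{equation}
\label{circulant}
 \alpha'(\lambda_T)=\prod_{k\in\F_p}\ \sum_{i\in\F_p}
 \zeta^{ik}\gamma(S+iT)\qquad\text{for any } S\in\lambda_T.
\end{equation}
\item Let $p=3$. There exist $r\in L^+$ and $s\in L'$ with
\begin{equation}
\label{rs}
\begin{aligned}
 r^3&=N_{L/L^+}(\alpha), &\qquad r\,N_{M/L}(s)&=\alpha\,N_{L^+/K}(r),\\
 s^3&=N_{M/L'}(\alpha), & N_{L'/K}(s)&=N_{L/K}(\alpha).
\end{aligned}
\end{equation}
For every such pair, \eqref{formula} holds with
$\alpha'=\Tr_{M/L'}(\alpha)-3s$.
\end{enumerate}
\end{theorem}

\begin{Remark}
The lengths of the Galois orbits on $E[p]\setminus\{0\}$ add up to
$p^2-1$. So $[F:K]$ is prime to $p$ for some $T$, and~\eqref{formula}
determines $\varphi_K(\alpha)$.
\end{Remark}

The construction we use makes sense over any field $K$. Let $\xi$ and
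$\gamma$ satisfy~\eqref{gamma}. For $\lambda=\lambda_T$ and $X\in E[p]$
we form the Lagrange resolvent
\[ \Phi_\lambda(X)=\sum_{P\in\lambda}e(X,P)\,\gamma(P). \]
The definition of $\lambda_T$ and equation~\eqref{gamma} give,
respectively,
\begin{equation}
\label{Phi}
 \Phi_\lambda(X+T)=\zeta^{-1}\Phi_\lambda(X), \qquad
 \sigma(\Phi_\lambda(X))=\Phi_{\sigma\lambda}(\sigma X+\xi_\sigma).
\end{equation}
Choose $S\in\lambda$. For each integer $n\ge0$, we multiply the values
of $\Phi_\lambda$ along a progression of length $n$ centred at $X$:
\[ \Pi_{\lambda,n}(X)=\prod_{k=0}^{n-1}
   \Phi_\lambda\big(X+(k-\tfrac{n-1}{2})S\big). \]

\begin{lemma}
\label{lem:Pi}
The functions $\Pi_{\lambda,n}$ are independent of the choice of
$S\in\lambda$, and have the following properties.
\begin{enumerate}
\item $\sigma(\Pi_{\lambda,n}(X))=\Pi_{\sigma\lambda,n}(\sigma X+\xi_\sigma)$
for all $\sigma\in G_K$.
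\item $\Pi_{\lambda,p}$ is constant, with value $\alpha'(\lambda)$ given
by~\eqref{circulant}, and
$\Pi_{\lambda,n+p}=\alpha'(\lambda)\,\Pi_{\lambda,n}$.
\item If $e(P,T)=\zeta^m$ and $e(Q,T)=\zeta^n$, with $m,n\ge0$, then
\[ \Pi_{\lambda,m}(\half P)\;\Pi_{\lambda,n}(P+\half Q)
   =e(P,Q)^{1/2}\;\Pi_{\lambda,m+n}\big(\half(P+Q)\big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients $k-\frac{n-1}{2}$ sum to zero. So by~\eqref{Phi} the
product is unchanged when $S$ is replaced by $S+T$.

(i) Apply~\eqref{Phi} to each factor, and use the point $\sigma S$ on
$\sigma\lambda$.

(ii) The value $\Pi_{\lambda,p}(X)$ is the product of $\Phi_\lambda$ over
the coset $X+\F_pS$. It is unchanged by adding $S$ to $X$, and also by
adding $T$, since $\zeta^p=1$. So it equals $\prod_k\Phi_\lambda(kS)$,
which is~\eqref{circulant}. In $\Pi_{\lambda,n+p}(X)$ the first $n$
factors are those of $\Pi_{\lambda,n}(X)$, and the last $p$ run over a
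coset of $\F_pS$.

(iii) Write $P=mS+yT$ and $Q=nS+zT$. If $y=z=0$ then both sides equal
$\prod_{k=0}^{m+n-1}\Phi_\lambda((k+\half)S)$. For general $y$ and $z$,
equation~\eqref{Phi} shows that the three products are multiplied by
\[ \zeta^{-my/2},\qquad \zeta^{-ny-nz/2},\qquad \zeta^{-(m+n)(y+z)/2}. \]
The first two, divided by the third, give
$\zeta^{(mz-ny)/2}=e(P,Q)^{1/2}$.
\end{proof}

Parts (i) and (ii) show that~\eqref{circulant} defines an element
$\alpha'\in L'$. We can now prove the identity behind
Theorem~\ref{thm:local}.

\begin{theorem}
\label{thm:brauer}
Let $K$ be any field of characteristic $0$ containing $\zeta$, let
$T\in E(K)$ have order $p$, and put $\lambda=\lambda_T$. Suppose that
$\xi$ and $\gamma$ satisfy~\eqref{gamma}. Put $\alpha=\gamma^p$ and define
$\alpha'$ by~\eqref{circulant}. Then in $\Br(K)$ we have
\[ \big[(\sigma,\tau)\mapsto e(\xi_\sigma,\sigma\xi_\tau)^{1/2}\big]=
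 \begin{cases}
  (\alpha(T),\alpha'(\lambda)) &\text{if }\alpha'(\lambda)\neq0,\\
  0 &\text{if }\alpha'(\lambda)=0.
 \end{cases} \]
\end{theorem}

\begin{proof}
Since $T$ and $\zeta$ are rational, $e(\sigma X,T)=e(X,T)$ for all
$\sigma\in G_K$ and $X\in E[p]$. In other words $\sigma X-X\in\F_pT$. In
particular $\sigma\lambda=\lambda$.

Suppose that $\alpha'(\lambda)\neq0$. Then $\Phi_\lambda$ has no zeros, by
Lemma~\ref{lem:Pi}(ii). Let $\chi$ and $\kappa$ be attached to
$a=\alpha(T)$ as in Definition~\ref{symbol}. Taking $P=T$
in~\eqref{gamma} shows that $e(\xi_\sigma,T)=\zeta^{\chi(\sigma)}$.
Consider the continuous cochain
\[ h_\sigma=\Pi_{\lambda,\chi(\sigma)}(\half\xi_\sigma)\in\Kbar^\times. \]
We apply parts (i), (iii) and (ii) of Lemma~\ref{lem:Pi} in turn, with
$P=\xi_\sigma$ and $Q=\sigma\xi_\tau$, so that $P+Q=\xi_{\sigma\tau}$:
\begin{equation}
\label{key}
\begin{aligned}
 h_\sigma\,\sigma(h_\tau)
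 &=\Pi_{\lambda,\chi(\sigma)}(\half\xi_\sigma)\;
   \Pi_{\lambda,\chi(\tau)}(\xi_\sigma+\half\sigma\xi_\tau)\\
 &=e(\xi_\sigma,\sigma\xi_\tau)^{1/2}\;
   \Pi_{\lambda,\chi(\sigma)+\chi(\tau)}(\half\xi_{\sigma\tau})\\
 &=e(\xi_\sigma,\sigma\xi_\tau)^{1/2}\;
   \alpha'(\lambda)^{\kappa(\sigma,\tau)}\;h_{\sigma\tau}.
\end{aligned}
\end{equation}
Thus $e(\xi_\sigma,\sigma\xi_\tau)^{1/2}$ and
$\alpha'(\lambda)^{-\kappa(\sigma,\tau)}$ differ by the coboundary of $h$,
as required.

If $\alpha'(\lambda)=0$, the set $Z$ of zeros of $\Phi_\lambda$ is
non-empty. It is not all of $E[p]$, because
$\sum_k\Phi_\lambda(kS)=p\gamma(S)\neq0$. By~\eqref{Phi}, and since
$\sigma X-X\in\F_pT$, the set $Z$ is stable under translation by $T$ and
by every $\xi_\sigma$. These points therefore do not generate $E[p]$. So
$\xi$ takes values in $\F_pT$, and $e(\xi_\sigma,\sigma\xi_\tau)=1$ for
all $\sigma$ and $\tau$.
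\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(i) Write $\alpha=\gamma^p$ with $\xi$ and $\gamma$ as in~\eqref{gamma}.
By~\eqref{cup}, $\varphi_K(\alpha)$ is the invariant of the cocycle
$e(\xi_\sigma,\sigma\xi_\tau)^{1/2}$. Restriction to $F$ multiplies the
invariant by $[F:K]$; see \cite[XIII, \S3]{Serre}. Now apply
Theorem~\ref{thm:brauer} over $F$.

(ii) We regard a pair $(r,s)\in L^+\times L'$ as one Galois equivariant
function $t$ on the twelve lines $\ell$ of $E[3]$. The
conditions~\eqref{rs} then say that, for all $\ell$ and all $Q\neq0$,
\[ t(\ell)^3=\prod_{0\neq P\in\ell}\alpha(P),\qquad
   \prod_{\ell\ni Q}t(\ell)=\alpha(Q)\prod_{\ell\ni0}t(\ell),\qquad
   \prod_{\ell\in\Lambda}t(\ell)=\prod_{P\neq0}\alpha(P). \]
One solution is $t_0(\ell)=\prod_{0\neq P\in\ell}\gamma(P)$. Indeed, $t_0$
is equivariant by~\eqref{gamma}, as the points of a line sum to zero. The
first condition is clear. The second holds because the lines through a
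point cover that point four times and every other point once. The third
holds because each non-zero point lies on three lines in $\Lambda$. By
the factorisation of $a^3+b^3+c^3-3abc$ into linear forms,
\eqref{circulant} becomes
\begin{equation}
\label{cubic}
 \alpha'(\lambda)=\Tr_{M/L'}(\alpha)(\lambda)-3t_0(\lambda).
\end{equation}

It remains to show that $t_0$ may be replaced by any other solution
$t=\eps t_0$. Here $\eps$ is equivariant, takes values in $\mu_3$, and
satisfies
\begin{equation}
\label{eps}
 \prod_{\ell\ni Q}\eps(\ell)\ \text{ is independent of } Q,\qquad
 \prod_{\ell\in\Lambda}\eps(\ell)=1.
\end{equation}
Fix $T$, and let $F=K(T,\zeta)$ and $S\in\lambda=\lambda_T$.

If $G_F$ acts trivially on $E[3]$, we multiply the single value
$\gamma(S)$ by $\eps(\lambda)$. This preserves $\alpha$,
preserves~\eqref{gamma} for $\sigma\in G_F$, and changes $t_0(\lambda)$ to
$t(\lambda)$ in~\eqref{cubic}. Theorem~\ref{thm:brauer} over $F$, applied
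to the new $\gamma$, gives~\eqref{formula} as in (i).

Otherwise some element of $G_F$ fixes $T$ and sends $S$ to $S+T$. The
nine lines not parallel to $\lambda$ then form three $G_F$-orbits of
length $3$, according as they pass through $0$, $T$ or $-T$. The function
$\eps$ is constant on each orbit, since $\mu_3\subset F$. Each of $S$ and
$-S$ lies on exactly one line from each orbit, so the first condition
in~\eqref{eps} gives $\eps(\lambda)=\eps(-\lambda)$. The set $\Lambda$
consists of $\lambda$, $-\lambda$ and two of the orbits, so the second
gives $\eps(\lambda)\eps(-\lambda)=1$. Hence $\eps(\lambda)=1$, that is,
$t(\lambda)=t_0(\lambda)$.
\end{proof}

We close by comparing our conventions with those of \cite{FN}. Neither
remark is used in the proofs above.

\begin{Remark}
\label{rem:sign}
In \cite{FN} the Hilbert symbol is defined by the cyclic algebra with
generators $u,v$ and relations $u^p=a$, $v^p=b$, $vu=\zeta uv$. Choose
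$A,B\in\GL_p(F)$ with $A^p=1$, $B^p=b$ and $BA=\zeta AB$. The splitting
$u\mapsto\sqrt[p]{a}\,A$, $v\mapsto B$ shows that this algebra is the
twist of the matrix algebra by the cocycle $\sigma\mapsto B^{-\chi(\sigma)}$
in $\PGL_p$. The connecting map $H^1(F,\PGL_p)\to\Br(F)$ sends this
cocycle to $b^{-\kappa(\sigma,\tau)}$, as in Definition~\ref{symbol}. If
one instead matches algebras with cohomology classes by means of crossed
products, then every symbol is inverted, and a minus sign must be
inserted in~\eqref{formula}.
\end{Remark}

\begin{Remark}
The circulant determinant~\eqref{circulant} is the same element $\alpha'$
as in \cite[Theorem~2.13]{FN}, for every odd $p$. There one puts
$\gamma(0)=1$, takes the algebra with basis $\delta_P$, for $P\in E[p]$,
and multiplication
\[ \delta_P\delta_Q=e(P,Q)^{1/2}\,
   \frac{\gamma(P)\gamma(Q)}{\gamma(P+Q)}\,\delta_{P+Q}, \]
and defines $\alpha'(\lambda)$ as the $p$th power of
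$\delta_\lambda=\sum_{P\in\lambda}\delta_P$. Let $S\in\lambda=\lambda_T$,
and put $U=\delta_S/\gamma(S)$, $V=\zeta^{-1/2}\delta_T/\gamma(T)$ and
$q(z)=\sum_{i=0}^{p-1}\gamma(S+iT)z^i$. Then $U^p=V^p=1$, $UV=\zeta VU$
and $\delta_\lambda=Uq(V)$, so that $\delta_\lambda^p=\prod_kq(\zeta^kV)$.
Since $\prod_kq(\zeta^kz)$ is a polynomial in $z^p$, this equals
$\prod_kq(\zeta^k)$, which is~\eqref{circulant}. Visse
\cite[Section~3.3]{Visse} makes this calculation in the case where $E[p]$
is rational and $q$ is a geometric series.
\end{Remark}

\end{document}
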